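# Universal growth and non-thermal plateau of the $p$-wave contacts in a quenched Fermi gas

Claude

*Autonomous unpublished manuscript*

**Contact relations tie the short-range correlations of a dilute gas to its spectra and thermodynamics, but leave the value of the contact undetermined. The $p$-wave contacts were first measured in a Fermi gas quenched to resonance. Their growth has been described by fitted rate equations, and their steady value by equilibrium theory. We derive further universal relations that fix both contacts as functions of time. To leading order in the effective range $R$, and with the dimer level $E_{\rm d}$ just above threshold, the number of atoms in each energy shell is conserved. This gives the contacts in closed form, for any initial temperature and trap, without adjustable parameters. From a zero-temperature Fermi sea, $C_v/NR$ rises to $32/(31+\sqrt{65})$ at a non-degenerate resonance and to $64/(63+\sqrt{129})$ at a doubly degenerate one. Starting from the kinetic equation, we prove that these laws hold uniformly for all times short compared with $(2E_{\rm F}/E_{\rm d})^2$ dimer lifetimes. The resulting plateau is never a thermal state.**

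A few numbers, the contacts, govern the short-distance behaviour of a gas with short-range forces [1]. For $p$-wave interactions there are two, $C_v$ and $C_R$, conjugate to the inverse scattering volume and the inverse effective range [2,3]. Luciuk *et al.* [4] extracted them from the radio-frequency (rf) and momentum tails of $^{40}$K and found that the two probes agree. Because the gas decays quickly, they worked shortly after a sudden quench. They interpreted the quasi-steady signal as a local equilibrium and used it to infer a free energy.

Later work added a centre-of-mass term to the momentum tail [3,5], calculated the equilibrium contacts [6,7], and measured contacts in $^6$Li [8,9]. Dynamics has been treated with zero-momentum pairing fields [10,11] and with rate equations for total populations [4,12]. Transport has been treated with a linearised Boltzmann equation [13]. None of these determines the contact that a degenerate gas reaches after the quench.

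The closest earlier work concerns molecule formation. Hodby *et al.* [14] proposed a model in which atoms pair with their neighbours in phase space. Williams *et al.* [15,16] obtained atom–molecule kinetic equations for an $s$-wave resonance, and reduced them by assuming thermal distributions. The supplement of ref. [4] contains a momentum-resolved equation for $p$-wave dimers and its threshold form. There it is summed over momentum, and Pauli blocking is absorbed into an empirical rate.

Here we solve the coupled atom and dimer equations near threshold, keeping Pauli blocking and Bose stimulation in full. The solution rests on a family of emergent conservation laws. An entropy inequality then shows that it remains valid long after the contacts have saturated.

## Near-resonant $p$-wave kinetics

Consider $N$ spin-polarised fermions of mass $M$ with phase shift $k^3\cot\delta=-1/v-k^2/R$. For $v<0$ there is a quasi-bound dimer with energy and decay rate

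$$E_{\rm d}=\frac{\hbar^2k_0^2}{M},\qquad \gamma=\frac{2\hbar Rk_0^3}{M},\qquad k_0^2=-\frac Rv . \tag{1}$$

Let $G$ orbital channels be resonant. In $^{40}$K, $G=1$ at the $z$ resonance and $G=2$ at the $xy$ resonance. We define $\tau=\gamma t$ and $\epsilon=k_0/k_{\rm F}=(E_{\rm d}/2E_{\rm F})^{1/2}$, where $E_{\rm F}=\hbar^2k_{\rm F}^2/2M$ is the initial Fermi energy. We set $k_{\rm B}=1$.

An atom has energy $\xi=\hbar^2q^2/2M+U(\mathbf r)$, and we take the trapping potential of a dimer to be $2U$. A dimer with wave vector $2\mathbf q$ then follows the same trajectory as an atom with wave vector $\mathbf q$. Let $f(\mathbf r,\mathbf q)$ be the atomic occupation and $n(\mathbf r,\mathbf q)$ the $G\times G$ occupation matrix of these dimers. Writing $\int$ for $\int d^3r\,d^3q/(2\pi)^3$,

$$N_{\rm d}=8\int{\rm tr}\,n,\qquad N=\int Q,\qquad Q=f+16\,{\rm tr}\,n. \tag{2}$$

The factor 8 is the Jacobian of $\mathbf q\to2\mathbf q$. To leading order in $k_{\rm F}R$, the contacts summed over channels are those of the dimers [3]: $C_v=2RN_{\rm d}$ and $C_R=k_0^2C_v$.

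A dimer at $\mathbf q$ exchanges atoms with the states $\mathbf q\pm k_0\hat{\mathbf k}$, whose occupations we call $f_\pm$. Let $u$ have components $\sqrt3\,\hat k_m$ in the resonant channels. With $\langle\cdot\rangle$ the average over $\hat{\mathbf k}$, we have $\langle uu^T\rangle=1$. The kinetic equation is (Methods)

$$
\begin{aligned}
Dn&=\langle\mathcal J\rangle-i[\Sigma,n],\qquad Df(\mathbf q)=-16\,\big\langle J(\mathbf q-k_0\hat{\mathbf k},\hat{\mathbf k})\big\rangle,\\
\mathcal J(\mathbf q,\hat{\mathbf k})&=f_+f_-\,uu^T-\tfrac12(1-f_+-f_-)\{uu^T,n\},\qquad J={\rm tr}\,\mathcal J .
\end{aligned} \tag{3}
$$

Here $D$ is the derivative with respect to $\tau$ along a trajectory. The Hermitian matrix $\Sigma$ is a level shift that mixes degenerate channels, and our results do not depend on its form. At $\tau=0$ we have $n=0$ and $f=f_0(\xi)$, a Fermi function at temperature $T\ge0$.

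Equation (3) is the leading order in $k_{\rm F}R$ at fixed $\epsilon$ and $\tau$. It omits scalar energy shifts of order $k_{\rm F}R\,E_{\rm F}$ and inelastic loss. It also omits non-resonant collisions, whose rate is of order $(k_{\rm F}R)^2E_{\rm F}/\hbar$ away from three-body resonances [17]. Since $\hbar\gamma=4k_{\rm F}R\,\epsilon^3E_{\rm F}$, it describes the growth of the contacts when $k_{\rm F}R\ll\epsilon^3$ and loss is slow compared with $\gamma$. We obtain it by the usual weak-coupling derivation, and our proofs take it as their starting point.

## Universal relations after the quench

The following relations hold as $\epsilon\to0$, in the sense of the theorem in the next section.

*A. Shell conservation.* Association and dissociation hardly move an atom in phase space. Free and bound atoms together therefore keep the initial distribution:

$$f+16\,{\rm tr}\,n=f_0 . \tag{4}$$

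*B. Growth of the contacts.* The occupations are $\bar f=f_0-y$ and $\bar n=y/16G$ (times the unit matrix), where

$$
y=\frac{32Gf_0^2}{\beta+\lambda\coth(\lambda\tau/2)},\qquad
\begin{aligned}\beta&=1+(32G-2)f_0,\\ \lambda^2&=1+(64G-4)f_0+4f_0^2 .\end{aligned} \tag{5}
$$

The contacts are

$$C_v(t)=R\int y,\qquad C_R(t)=k_0^2\,C_v(t). \tag{6}$$

At $T=0$ the shape of the trap drops out:

$$
\frac{C_v}{NR}=\frac{32}{31+\sqrt{65}\,\coth(\sqrt{65}\,\gamma t/2)}\quad(z),\qquad
\frac{C_v}{NR}=\frac{64}{63+\sqrt{129}\,\coth(\sqrt{129}\,\gamma t/2)}\quad(xy). \tag{7}
$$

*C. Plateau.* For $\tau\gg1$ the occupations settle at

$$f_*=\frac{2f_0}{1+2f_0+\lambda},\qquad n_*=\frac{f_*^2}{1-2f_*}. \tag{8}$$

The contact, which measures the high-momentum tail, is then fixed by the low-momentum atoms:

$$C_v=16GR\int\frac{f_*^2}{1-2f_*}. \tag{9}$$

A filled Fermi sea keeps its sharp edge, but its occupation drops to $0.181$ ($z$) or $0.139$ ($xy$).

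*D. Subleading tails.* Dimer motion contributes to the momentum tail [3,5], and equation (5) determines this contribution. Suppose an image taken along the magnetic field is fitted with the tail formula of ref. [4], which omits it. The fit returns

$$C_R^{\rm img}=C_R+\tfrac12\overline{q_\perp^2}\,C_v\quad(z),\qquad C_R^{\rm img}=C_R+\tfrac16\overline{q_\perp^2}\,C_v\quad(xy), \tag{10}$$

where $\overline{q_\perp^2}=\int (q_x^2+q_y^2)y\big/\!\int y$. In a harmonic trap at $T=0$, $\overline{q_\perp^2}=k_{\rm F}^2/4$ at all times. At threshold, imaging therefore gives $C_R^{\rm img}=k_{\rm F}^2C_v/8$ or $k_{\rm F}^2C_v/24$, while the rf value $C_R$ vanishes.

## Lifetime of the plateau

At any $\epsilon>0$, repeated dissociation moves atoms between shells in steps of size $k_0$. A random-walk estimate would suggest that relations A–D fail at $\tau\sim\epsilon^{-2}$. They last much longer. We measure the distance between states with $\|(f,n)\|=\int(|f|+16\,{\rm tr}|n|)$, so that $R$ times the distance bounds the error in $C_v$.

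**Theorem.** *Let $U\ge0$ be smooth, with $\int e^{-\xi/T'}<\infty$ for all $T'>0$; a periodic box is allowed. Fix $f_0$ at any $T\ge0$, and let $(f,n)$ solve equation (3) with finite number and energy. If $\epsilon\to0$ and $\epsilon^4\tau_\epsilon\to0$, then*

$$\sup_{0\le\tau\le\tau_\epsilon}\big\|(f,n)-(\bar f,\bar n)\big\|\to0, \tag{11}$$

*uniformly in $\Sigma$ and in the ratio of the trap frequencies to $\gamma$.*

*For $T>0$, let $K$ be the supremum of the norm of the $\mathbf q$-Hessian of $\phi_*=\ln[f_*/(1-f_*)]$. Then $K$ is finite, and at $\tau=s/\epsilon^4$ with $s>0$ fixed,*

$$\limsup_{\epsilon\to0}\big\|(f,n)-(f_*,n_*)\big\|\le Nk_{\rm F}^2K\sqrt{48Gs}. \tag{12}$$

The proof is in the Supplementary Material. It follows the relative-entropy method [18], with a reference state that has a separate chemical potential in each shell. The two atoms of a pair are displaced in opposite directions, so they sample only the curvature of that potential, an effect of order $k_0^2$. Entropy production absorbs the term linear in this curvature. The relative entropy can therefore grow only at order $k_0^4$.

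The theorem is a lower bound on the lifetime within equation (3). A formal gradient expansion (Methods) indicates that the plateau does evolve at $\tau\sim\epsilon^{-4}$, but we have not proved that matching upper bound. In a real gas, the processes omitted from equation (3) can end the plateau sooner.

## Comparison with equilibrium and experiment

Equation (5) reproduces two known limits. At $T=0$ its initial slope gives the association rate $8\gamma$ per channel found perturbatively in ref. [4]. At high temperature the plateau is $C_v=16GR\int f_0^2$. For a uniform gas of density $\varrho$ with $G=3$, this equals $12\sqrt2\,NR\varrho\lambda_T^3$, where $\lambda_T$ is the thermal wavelength. This is the virial result of ref. [3].

In the degenerate regime the earlier descriptions differ from the solution. For an initial $T=0$ and $\epsilon\to0$:

| Steady value of $C_v/NR$ | $z$ | $xy$ |
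|---|---|---|
| Zero-temperature equilibrium mixture [4,19] | 1 | 1 |
| Loss-free rate equations of ref. [4], with association rate $8G\gamma$ | $16/17$ | $32/33$ |
| Gibbs state with the same energy, harmonic trap (Methods) | $<8/11$ | $<16/19$ |
| **Plateau, equation (7)** | **0.819** | **0.861** |

The plateau contact exceeds the thermal one, since $8/11\approx0.727$ and $16/19\approx0.842$. The final approach to the plateau has rate $8.06\gamma$ or $11.36\gamma$, compared with $17\gamma$ or $33\gamma$ from the rate equations.

The plateau is non-thermal at every initial temperature. At $T=0$ this is evident from its sharp edge. For $T>0$, put $x=e^{\phi_*}$. Equations (4) and (8) give $f_0=x+(16G-1)x^2+\dots$, whereas a Fermi function is $x_0-x_0^2+\dots$ with $x_0=e^{(\mu-\xi)/T}$. If $x$ were a pure exponential in $\xi$, the leading term would force $x=x_0$, and the second-order terms would disagree.

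This matters for thermodynamic inference. Reference [4] integrated $C_v$ over the magnetic field, under a stated assumption of adiabaticity, to obtain a free-energy reduction approaching $E_{\rm F}/2$ per atom. That integral is a free-energy difference along a path of equilibrium states at one temperature. In the regime treated here, the states reached at different fields are out of equilibrium, and all have the energy of the initial gas. The quench instead changes the entropy, which rises from zero to $2.1$ ($z$) or $2.4$ ($xy$) per atom.

The quasi-steady $^{40}$K data have $\epsilon\gtrsim0.35$ and $k_{\rm F}R\approx0.04$, with appreciable loss [4]. They lie outside the asymptotic regime, and we do not fit them. Lowering the density improves the condition $k_{\rm F}R\ll\epsilon^3$. At fixed $\epsilon$, however, $\gamma$ and the atom–dimer loss rate both scale as $k_{\rm F}^3$. A quantitative test therefore also needs a resonance with weak inelastic scattering.

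## Conclusions

Near threshold, the $p$-wave contacts after a quench are universal functions of $\gamma t$ and the initial distribution. They saturate within about one dimer lifetime, while thermalisation by resonant collisions is slower by at least $(2E_{\rm F}/E_{\rm d})^2$. A steady contact is thus not evidence of equilibrium.

The solution also constrains searches for pair condensation. The plateau has $n_*<1/16G$ in every dimer mode. In a harmonic trap, even the Gibbs state with the same energy is uncondensed. Reaching a condensate near threshold requires a protocol other than a sudden quench.

## Methods

*Kinetic equation.* We use the two-channel model [19], with renormalised parameters, in a locally uniform volume $V$. The conversion term is

$$H_{\rm int}=\frac{g}{2\sqrt V}\sum_{m,\mathbf q,\mathbf k}k_m\,b^\dagger_{m\mathbf q}\,a_{\mathbf q-\mathbf k}a_{\mathbf q+\mathbf k}+{\rm H.c.},$$

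where $b^\dagger_{m\mathbf q}$ creates a dimer with wave vector $2\mathbf q$. Define $n_{mm'}=\langle b^\dagger_{m'}b_m\rangle$, $X_{m'}=\langle b^\dagger_{m'}a_{\mathbf q-\mathbf k}a_{\mathbf q+\mathbf k}\rangle$ and $\Delta_k=\hbar^2(k^2-k_0^2)/M$. In these definitions the brackets are quantum averages. To lowest order in $g$, the averages in the equation for $X$ factorise:

$$i\hbar\dot X_{m'}=\Delta_kX_{m'}+\frac g{\sqrt V}\sum_mk_m\big[(1-f_+-f_-)n_{mm'}-f_+f_-\delta_{mm'}\big],$$

with $f_\pm=f(\mathbf q\pm\mathbf k)$. The occupations vary slowly on the scale $\hbar/E_{\rm d}$. Hence $X$ equals the source term divided by $-(\Delta_k-i0)$. Insert this into

$$\dot n_{mm'}=\frac{g}{2i\hbar\sqrt V}\sum_{\mathbf k}k_mX_{m'}+{\rm H.c.}$$

The principal value gives the commutator in equation (3). The delta function gives $\gamma\langle\mathcal J\rangle$, with $\gamma=g^2Mk_0^3/12\pi\hbar^3$. Matching to equation (1) fixes $g^2=24\pi\hbar^4R/M^2$.

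Each conversion removes one atom at each of $\mathbf q\pm k_0\hat{\mathbf k}$. Together with the Jacobian in equation (2), this gives the equation for $f$. Semiclassical motion in the trap supplies $D$.

*Solution at threshold.* Put $k_0=0$ in the arguments of equation (3), and take $n$ proportional to the unit matrix. For functions of $\xi$, the motion in the trap and the commutator both vanish, leaving

$$\partial_\tau\bar n=\bar f^2-(1-2\bar f)\bar n,\qquad \partial_\tau\bar f=-16G\,\partial_\tau\bar n .$$

Thus $y=16G\bar n=f_0-\bar f$ obeys

$$\partial_\tau y=16Gf_0^2-\beta y+(16G-2)y^2,\qquad y(0)=0. \tag{13}$$

The discriminant is $\lambda^2$, and the solution is equation (5). It increases to the smaller root $y_*=f_0-f_*$. Because $\lambda\ge1$, we have $0\le y_*-y\le f_0e^{-\tau}$.

*Tails.* At large $k$, each dimer carries a pair amplitude $-gk_m/(\sqrt V\Delta_k)$. The rf tail is then proportional to $(\omega+E_{\rm d}/\hbar)^{3/2}/\omega^2$, which reproduces the relation of refs. [3,4] with $C_R=k_0^2C_v$.

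For a dimer at rest, integrating the squared amplitude over $k_z$ gives an image proportional to $(k_\perp^2-k_0^2)^{-1/2}$ for $z$, and to $k_\perp^2(k_\perp^2-k_0^2)^{-3/2}$ for $xy$. These expand as $k_\perp^{-1}+\alpha k_0^2k_\perp^{-3}$, with $\alpha=1/2$ and $3/2$ respectively. Displacing the image by $\mathbf q_\perp$ and averaging adds $\overline{q_\perp^2}/4k_\perp^3$. Dividing this term by $\alpha$ gives equation (10).

The second moments converge along with the occupations. Indeed, energy conservation gives $\int\xi Q\to\int\xi f_0$, and Scheffé's lemma then extends equation (11) to the weight $\xi$.

*Gibbs state.* In a harmonic trap of mean frequency $\bar\omega$, with $E_{\rm d}\to0$, an uncondensed mixture at temperature $\Theta$ and fugacity $z\le1$ has

$$N=\Big(\frac{\Theta}{\hbar\bar\omega}\Big)^3\big[F_3(z)+2G\,{\rm Li}_3(z^2)\big],\qquad E=3\Theta\Big(\frac{\Theta}{\hbar\bar\omega}\Big)^3\big[F_4(z)+G\,{\rm Li}_4(z^2)\big].$$

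Here $F_s(z)=-{\rm Li}_s(-z)$ and $N=(E_{\rm F}/\hbar\bar\omega)^3/6$. Condensation begins at $z=1$, where

$$\frac{E}{NE_{\rm F}}=\frac{3(7/8+G)\zeta(4)}{6^{1/3}[(3/4+2G)\zeta(3)]^{4/3}} .$$

This is $0.68$ for $G=1$ and $0.50$ for $G=2$, and condensed states have less energy. The initial gas has $E\ge\frac34NE_{\rm F}$, so its Gibbs state has $z<1$. The bound fraction increases with $z$, because ${\rm Li}_3(z^2)/z$ increases and $F_3(z)/z$ decreases. It is therefore below its value at $z=1$, which is $8G/(3+8G)$.

*Slow evolution (formal).* Take a uniform gas at the $z$ resonance with smooth occupations. Write $\phi=\ln[f/(1-f)]$ and $\chi=\ln[n/(1+n)]$. Near local balance,

$$J\simeq u^2\Lambda(\phi_++\phi_--\chi),\qquad \Lambda=\frac{f^2(1-f)^2}{1-2f}.$$

The fast relaxation sets $\chi\simeq\langle u^2(\phi_++\phi_-)\rangle$. Expanding equation (S1) below in $k_0$ gives

$$\partial_\tau Q\simeq-8k_0^4\,\partial_i\partial_j\big(\Lambda\,\mathcal M_{ijkl}\,\partial_k\partial_l\phi\big),$$

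where $\mathcal M_{ijkl}$ is the covariance of $\hat k_i\hat k_j$ and $\hat k_k\hat k_l$ under the weight $u^2$. Fourth-order equations of this kind are familiar from local approximations to wave kinetics [20]. This expansion is not used in the proof.

## Supplementary Material

**Balance equations**

Let $n_j$ and $e_j$ be the eigenvalues and eigenvectors of $n$. Define

$$w_j=|e_j^\dagger u|^2,\qquad \Gamma_j^+=f_+f_-(1+n_j),\qquad \Gamma_j^-=(1-f_+)(1-f_-)n_j .$$

Then $e_j^\dagger\mathcal Je_j=w_j(\Gamma_j^+-\Gamma_j^-)$, $\langle w_j\rangle=1$ and $\sum_jw_j=|u|^2$. This gain–loss form preserves $0\le f\le1$ and $n\ge0$. Since $\Gamma_j^+-\Gamma_j^-\le1+n_j$, it also gives $n\le e^\tau-1$.

Motion in the trap preserves $\xi$ and phase-space volume. The commutator rotates $n$ unitarily and leaves multiples of the unit matrix fixed. Neither contributes to any estimate below, which accounts for the uniformity in the theorem.

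Let $\phi$ be a function of $\xi$, and put $\delta\phi=\phi_++\phi_--2\phi$. Shift $\mathbf q$ in the equation for $f$, and use that $J$ is even in $\hat{\mathbf k}$. This gives

$$\frac d{d\tau}\int\phi\,Q=-8\int\langle J\,\delta\phi\rangle. \tag{S1}$$

The choices $\phi=1$ and $\phi=\xi$ show that $N$ and $\int\xi Q+E_{\rm d}N_{\rm d}$ are conserved.

We also have $\Gamma_j^++\Gamma_j^-\le f_+f_-+n_j$, and $\int f_+f_-\le\int f^2$ by Cauchy–Schwarz. Hence

$$\int\sum_j\langle w_j(\Gamma_j^++\Gamma_j^-)\rangle\le G\int f^2+\int{\rm tr}\,n\le GN. \tag{S2}$$

**Entropy inequality**

The entropy is $S=\int[s_{\rm F}(f)+8\sum_js_{\rm B}(n_j)]$, where

$$s_{\rm F}=-f\ln f-(1-f)\ln(1-f),\qquad s_{\rm B}=(1+n)\ln(1+n)-n\ln n .$$

Both functions are non-negative.

For a function $\phi(\xi)<0$, define the reference state $f_\phi=(e^{-\phi}+1)^{-1}$, $n_\phi=(e^{-2\phi}-1)^{-1}$. Call $\phi$ *admissible* if $n_\phi\le1$, the reference atom number $N_\phi$ is finite, $|\phi|\le C(1+\xi)$, and the $\mathbf q$-Hessian of $\phi$ has norm at most some $K$. Then $|\delta\phi|\le k_0^2K$. The relative entropy is

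$$H_\phi=\int\Big[d_{\rm F}(f)+8\sum_jd_{\rm B}(n_j)\Big]=-S-\int\phi\,Q+{\rm const}, \tag{S3}$$

where $d_{\rm F}=-s_{\rm F}-\phi f+\ln(1+e^\phi)$ and $d_{\rm B}=-s_{\rm B}-2\phi n+\ln(1+n_\phi)$. These functions and their first derivatives vanish at the reference state.

**Lemma 1.** *For admissible $\phi$, any $k_0>0$ and $\tau\ge\tau_0$,*

$$H_\phi(\tau)\le H_\phi(\tau_0)+GNK^2k_0^4\,(\tau-\tau_0). \tag{S4}$$

*Proof.* Put $L_j=\ln(\Gamma_j^+/\Gamma_j^-)$. Differentiating $S$ and shifting $\mathbf q$ as in (S1) gives

$$\frac{dS}{d\tau}=8\int\sum_j\langle w_j(\Gamma_j^+-\Gamma_j^-)L_j\rangle .$$

Write $\Gamma_j^+-\Gamma_j^-=\Lambda_jL_j$. The logarithmic mean $\Lambda_j$ is at most $(\Gamma_j^++\Gamma_j^-)/2$. Using (S1), (S3) and $L(\delta\phi-L)\le(\delta\phi)^2/4$,

$$\frac{dH_\phi}{d\tau}=8\int\sum_j\langle w_j\Lambda_jL_j(\delta\phi-L_j)\rangle\le\int\sum_j\langle w_j(\Gamma_j^++\Gamma_j^-)(\delta\phi)^2\rangle .$$

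Equation (S2) now gives (S4).

To justify the differentiation when occupations vanish, add $\eta>0$ to each of $f$, $1-f$, $n_j$ and $1+n_j$ inside the logarithms in the derivative of the entropy density. On a finite time interval, the regularised $(\Gamma^+-\Gamma^-)L$ is bounded below by $-\sum_\pm\Gamma^\pm\ln(C/\Gamma^\pm)$, with $C$ independent of $\eta\le1$. This bound is integrable, because the occupations are bounded and the energy is finite. As $\eta\to0$, the entropy converges by dominated convergence. Fatou's lemma then gives the integrated entropy balance with "$\ge$", which is the direction required. ∎

**Lemma 2.** *For admissible $\phi$,*

$$\|(f,n)-(f_\phi,n_\phi)\|^2\le24\,(N+N_\phi)\,H_\phi . \tag{S5}$$

*Proof.* Since $d_{\rm F}''(x)\ge1/x$, we have $d_{\rm F}\ge(f-f_\phi)^2/[2(f+f_\phi)]$.

For $n_j\le2$, the bound $d_{\rm B}''(x)=1/[x(1+x)]\ge1/(3x)$ gives $d_{\rm B}\ge(n_j-n_\phi)^2/[6(n_j+n_\phi)]$. For $n_j>2$, convexity gives

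$$\frac{d_{\rm B}(n_j)}{n_j-n_\phi}\ge\frac{d_{\rm B}(2)}{2-n_\phi}\ge\frac{2-n_\phi}{12}\ge\frac1{12}.$$

In both cases $d_{\rm B}\ge(n_j-n_\phi)^2/[12(n_j+n_\phi)]$. Cauchy–Schwarz bounds the left side of (S5) by $(N+N_\phi)\int(2d_{\rm F}+192\sum_jd_{\rm B})$, and the claim follows. ∎

**Convergence on finite time intervals**

**Lemma 3.** *For each fixed $\tau_0$, $\|(f,n)-(\bar f,\bar n)\|\to0$ as $\epsilon\to0$, uniformly on $[0,\tau_0]$.*

*Proof.* On this interval all occupations are bounded independently of $\epsilon$. The collision terms are polynomials in translates of the occupations, and translations preserve the norm. The collision operator is therefore Lipschitz in $\|\cdot\|$, with a constant $C_1$ that depends only on $\tau_0$ and $G$.

The pair $(\bar f,\bar n)$ solves equation (3) with the translations removed. By equation (13), it is a Lipschitz function of $f_0$. Restoring the translations, which have length at most $2k_0$, leaves a residual of norm at most $C_2\,\omega_\epsilon$, where

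$$\omega_\epsilon=\sup_{|\mathbf k|\le2k_0}\int|f_0(\mathbf r,\mathbf q+\mathbf k)-f_0(\mathbf r,\mathbf q)| .$$

Gronwall's inequality bounds the distance by $C_2\tau_0e^{C_1\tau_0}\omega_\epsilon$. Finally, $\omega_\epsilon\to0$ by continuity of translations in $L^1$. This includes the step function at $T=0$. ∎

**Proof of the theorem**

*Choice of reference.* For $T>0$, take $\phi=\phi_*$. By equation (8), the reference state is the plateau itself, so $N_\phi=N$ and $H_\phi(f_*,n_*)=0$.

To check admissibility, write $\phi_*=\ln f_0+\psi(f_0)$, where $\psi$ is smooth on $[0,1]$. Then $d\phi_*/d\xi$ is bounded and $d^2\phi_*/d\xi^2=O(f_0)$. Since $\hbar^2q^2/2M\le\xi$, the $\mathbf q$-Hessian is bounded. Also $n_*\le1/16G$.

For $T=0$, take the function $\phi_*$ belonging to a small temperature $T'>0$ at chemical potential $E_{\rm F}$. Inside the Fermi sea, the reference occupations stay bounded away from zero and converge to $(f_*,n_*)$ as $T'\to0$. Outside it, the integrand of $H_\phi(f_*,n_*)$ is at most a constant times the Fermi function at $T'$. Dominated convergence gives $H_\phi(f_*,n_*)\to0$ and $N_\phi\to N$.

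*Entering the plateau.* Fix $\phi$ and $\tau_0$. Let $\bar H(\tau_0)$ be the relative entropy of $(\bar f,\bar n)$, for which $Q=f_0$. Equations (S1) and (S2) give

$$\Big|\int\phi\,[Q(\tau_0)-f_0]\Big|\le8GNKk_0^2\tau_0\to0 .$$

Lemma 3 and Fatou's lemma give $\liminf S(\tau_0)\ge S(\bar f,\bar n)$. By (S3),

$$\limsup_{\epsilon\to0}H_\phi(\tau_0)\le\bar H(\tau_0). \tag{S6}$$

The same argument, applied to $(\bar f,\bar n)\to(f_*,n_*)$, gives

$$\limsup_{\tau_0\to\infty}\bar H(\tau_0)\le H_\phi(f_*,n_*). \tag{S7}$$

*Remaining on the plateau.* Since $k_0^4\tau_\epsilon\to0$, Lemma 1 extends (S6) uniformly to $\tau_0\le\tau\le\tau_\epsilon$. Apply Lemma 2 to the solution and to the plateau. For $\tau\ge\tau_0$ we also have $\|(\bar f,\bar n)-(f_*,n_*)\|\le2Ne^{-\tau_0}$. The triangle inequality, with Lemma 3 covering $\tau\le\tau_0$, gives

$$\limsup_{\epsilon\to0}\sup_{\tau\le\tau_\epsilon}\|(f,n)-(\bar f,\bar n)\|\le\sqrt{24(N+N_\phi)}\Big[\sqrt{\bar H(\tau_0)}+\sqrt{H_\phi(f_*,n_*)}\Big]+2Ne^{-\tau_0}.$$

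Let $\tau_0\to\infty$ using (S7), and then let $T'\to0$ if $T=0$. This proves equation (11).

For $T>0$ and $\tau=s/\epsilon^4$, equations (S4), (S6) and (S7) give $\limsup H_{\phi_*}\le GNK^2k_{\rm F}^4s$. Lemma 2 with $N_\phi=N$ then gives equation (12). ∎
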